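\documentclass[11pt]{amsart}

\usepackage{enumitem}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\defn}[1]{\textbf{#1}}

\title[ORRW on hierarchical lattices]{Once-reinforced random walk on hierarchical lattices\\ has range exponent $d/(d+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Once-reinforced random walk on $\Z^d$ with large reinforcement $\beta$ is predicted to be recurrent, to visit order $n^{d/(d+1)}$ sites in $n$ steps, and to have a limit shape. We prove all three statements on the diamond hierarchical lattices of every dimension $d\geq2$ and sufficiently large scale factor. The range is asymptotically a metric ball of radius of order $(n/\beta)^{1/(d+1)}$, and the local times form a cone. In high dimensions the walk on the same lattice is transient for $\beta\leq2$, so it has the phase transition conjectured by Sidoravicius. The predictions remain open on $\Z^d$ itself.
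\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\defn{Once-reinforced random walk}, due to \citet{Davis1990}, moves on a locally finite graph in which an edge has weight one if the walk has never crossed it and weight $\beta\geq1$ otherwise. The next edge is drawn from those at the current vertex in proportion to these weights.

On $\Z^d$ with $d\geq2$, strong reinforcement is expected to trap the walk in a slowly growing set. The walk should be recurrent, should visit order $n^{d/(d+1)}$ sites in $n$ steps, and should have a limit shape \citep{Ordemann2000,Beffara2011,Foster2009}. For $d\geq3$, Sidoravicius conjectured a phase transition between this behavior and transience at weak reinforcement \citep[Section~2]{Kozma2012}. \citet{ElboimKozma2026} established the transient phase for $d\geq6$. \citet{BouRabeePeres2026a} proved that the expected range is always at least a constant times $(n/\beta)^{d/(d+1)}$. Their Problems~1 and~2 ask for the matching upper bound and for a limit shape.

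In this paper we prove the predictions for strong reinforcement on diamond hierarchical lattices, which are the Migdal--Kadanoff approximations of $\Z^d$. These graphs have volume growth $r^d$ and cycles on every scale, and simple random walk on them is transient exactly when $d\geq3$. To our knowledge, they are the first graphs on which the exponent $d/(d+1)$ with $d\geq2$, or a deterministic limit shape, has been established for once-reinforced walk. We do not settle any of these questions on $\Z^d$; Section~\ref{sec:questions} says where the hierarchical structure is used.

\subsection{Main results}\label{ssec:main-results}

Fix integers $d\geq2$ and $s\geq4$, and put $b\coloneqq s^{d-1}$. Let $D_0$ be a single edge, whose endpoints are its \defn{poles}. The graph $D_{k+1}$ consists of $b$ parallel \defn{branches} joining two poles, and each branch is a chain of $s$ copies of $D_k$ glued pole to pole. Thus $D_k$ has $s^{dk}$ edges, and its poles are at distance $s^k$. Identify $D_k$ with the $\lceil s/2\rceil$th copy in one branch of $D_{k+1}$. The \defn{diamond lattice} of dimension $d$ and scale factor $s$ is
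\[
G\coloneqq\bigcup_{k\geq0}D_k\, .
\]
It is locally finite, with unbounded degrees. Let $o$ be a pole of $D_0$, write $|x|\coloneqq\dist(o,x)$, and let $B_r\coloneqq\{x:|x|\leq r\}$.

Let $(X_n)_{n\geq0}$ be once-reinforced random walk on $G$ started at $o$. Its \defn{range} is $R_n\coloneqq\{X_0,\ldots,X_n\}$, and its local time is $L_n(x)\coloneqq\#\{0\leq j<n:X_j=x\}$. In the next three theorems, $s_0(d)$ is a sufficiently large constant depending only on $d$.

\begin{theorem}[Order of the range]\label{thm:range}
Let $d\geq2$ and $s\geq s_0(d)$. There is a constant $C$, depending only on $d$ and $s$, such that for every $\beta\geq s^3$,
\[
C^{-1}(n/\beta)^{\frac d{d+1}}\leq\E|R_n|\leq C(n/\beta)^{\frac d{d+1}}
\qquad\text{for every }n\geq\beta\, .
\]
\end{theorem}

We also identify the range and the local times, with a polynomial error.

\begin{theorem}[Limit shape]\label{thm:shape}
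Let $d\geq2$, $s\geq s_0(d)$ and $\delta\coloneqq1/(8d)$. There is a constant $C$, depending only on $d$ and $s$, with the following property. For every $\beta\geq s^3$ there is a deterministic $\mu\in[\beta/2,2\beta]$ such that, if $r_n$ is defined by
\begin{equation}\label{eq:radius}
\mu\sum_{x\in G}\deg(x)\,(r_n-|x|)_+=n\, ,
\end{equation}
then for every $n\geq1$, with probability at least $1-Cr_n^{-5d}$,
\begin{equation}\label{eq:shape}
B_{r_n-Cr_n^{1-\delta}}\subseteq R_n\subseteq B_{r_n+Cr_n^{1-\delta}}
\qquad\text{and}\qquad
\max_{x\in G}\Bigl|\frac{L_n(x)}{\deg(x)}-\mu(r_n-|x|)_+\Bigr|\leq C\beta r_n^{1-\delta}\, .
\end{equation}
Almost surely, \eqref{eq:shape} holds for all sufficiently large $n$. In particular, the walk visits every vertex infinitely often.
\end{theorem}

For $n\geq\beta$, the radius $r_n$ has order $(n/\beta)^{1/(d+1)}$. Hence, almost surely, the displacement $\max_{j\leq n}|X_j|$ and the number of returns to $o$ have order $n^{1/(d+1)}$, and $|R_n|$ has order $n^{d/(d+1)}$.

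In high dimensions, weak reinforcement gives the opposite behavior.

\begin{theorem}[Transient phase]\label{thm:transient}
Let $d\geq228$, $s\geq s_0(d)$ and $1\leq\beta\leq2$. Then almost surely the walk visits every vertex finitely often.
\end{theorem}

Theorems~\ref{thm:shape} and~\ref{thm:transient} together give the phase transition on these lattices. We have not optimized the numbers $s^3$, $\delta$ and $228$.

\subsection{Proof overview}\label{ssec:overview}

Run the walk in continuous time, with jump rate $1$ along edges already crossed and $1/\beta$ along the others. Suppose that the walk equilibrates on its trace between any two first crossings. Then the local times at all visited vertices increase at the same rate, and the trace grows like a first-passage percolation ball. This is the heuristic described by \citet[Section~1.1]{ElboimKozma2026}. For fixed $\beta$ it eventually fails to apply, because the trace changes many times while the walk crosses it once. We prove instead that one large copy of $D_k$ behaves like a single edge with a nearly deterministic passage time $\mu s^k$.

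\medskip
\noindent\textbf{Step 1. Express local times through first crossings.}
Up to martingale errors, the difference of the local times at two vertices equals $\beta-1$ times a sum over the crossed edges. Each edge contributes the unit current between the two vertices, evaluated in the direction of its first crossing (Lemma~\ref{lem:identity}). Once few edges remain uncrossed, this difference is therefore almost frozen.

\medskip
\noindent\textbf{Step 2. Renormalize.}
Start the walk at a pole of $D_k$. We show that the explored part is a slab of height about $u/\mu$ when the local time at that pole is $u$, and that the local times at the two poles eventually differ by about $\mu s^k$. In a branch of $D_{k+1}$, the $s$ copies of $D_k$ are explored independently. All but boundedly many of those behind the front are completely explored, so their errors add like independent centered variables (Lemma~\ref{lem:chain}).

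This independence ends when the first branch reaches the far pole. From then on the walk goes around cycles, and we do not follow it in detail. However, the other branches are by then almost fully explored, so Step~1 shows that the rest of the evolution multiplies the error by at most a constant (Lemma~\ref{lem:cell}). In one step, lengths grow by the factor $s$ and errors by roughly $\sqrt s$. The relative error thus decays geometrically, and the passage time per unit length converges (Proposition~\ref{prop:renormalization}).

\medskip
\noindent\textbf{Step 3. Start from the origin.}
The origin lies inside $D_k$, so most branches are explored from both ends. We stop just before the two fronts meet and apply Step~1 again. This gives the cone of local times, and hence Theorems~\ref{thm:range} and~\ref{thm:shape} (Sections~\ref{sec:shape} and~\ref{sec:range}).

\medskip
Theorem~\ref{thm:transient} has a separate proof, in Section~\ref{sec:weak}. In high dimensions, different excursions into a copy of $D_j$ rarely use a common edge. A single copy in which they do cannot trap the walk, and two such copies are unlikely enough to close an induction.

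\subsection{Related work}\label{ssec:related}

\subsubsection{Once-reinforced random walk}
\citet{KiousSidoravicius2018} found the first recurrence--transience transition, on trees of polynomial growth, and \citet{CKS2020} located it on general trees. \citet{KSS2021}, building on unpublished work of Vervoort, proved recurrence at strong reinforcement on $\Z\times\Gamma$ for finite $\Gamma$. On $\Z^d$, the lower bound of \citet{BouRabeePeres2026a} improved an earlier one of \citet{CollevecchioTarres2025}. The martingale in Step~1, which gives first crossings the weight $\beta$, is not new: it is used by \citet[Section~8]{BouRabeePeres2026a}, and a form of it goes back to the work on $\Z\times\Gamma$. The proof of Theorem~\ref{thm:transient} follows the general plan of \citet{ElboimKozma2026}, comparing the walk inductively with a concatenation of independent pieces.

\subsubsection{Other walks with the same exponent}
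The exponent and a limit shape are known for planar rotor walk with uniform initial rotors \citep{BouRabeePeres2026b} and for centrally excited walks \citep{BNPS2026}. The latter paper also obtains a cone of local times from Dynkin's formula. There the drift at a new site is prescribed, whereas here the direction of a first crossing depends on the past of the walk. \citet{DGHS2021} proved shape theorems for continuum growth models motivated by these walks.

\subsubsection{Hierarchical lattices}
Diamond lattices were introduced as graphs on which Migdal--Kadanoff renormalization is exact \citep{BerkerOstlund1979,KaufmanGriffiths1981}. They are a standard setting for directed polymers \citep{DerridaGriffiths1989,LacoinMoreno2010}, whose free energy satisfies an exact recursion in law. Once-reinforced walk satisfies such a recursion only until the first branch is crossed.

\subsection{Notation and conventions}

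\begin{itemize}
\item A \defn{cell of level $k$} is one of the copies of $D_k$ from which $G$ is built. Its vertices other than the poles are \defn{interior}. A cell meets the rest of $G$ only at its poles.
\item The \defn{height} of a vertex of a cell is its distance from a chosen pole. The edges of $D_k$ fall into $s^k$ layers according to height, with $b^k$ edges in each layer. The automorphisms fixing both poles act transitively on each layer.
\item We fix $p\coloneqq100d$ and write $\|\cdot\|_p$ for the $L^p$ norm. The maximum of at most $2s^{dk}$ random variables has norm at most $2s^{k/100}$ times the largest individual norm.
\item Throughout, $s$ is sufficiently large in terms of $d$. In Sections~\ref{sec:currents}--\ref{sec:range} we assume $\beta\geq s^3$. The constant $C$ may change from line to line and never depends on $\beta$. It depends only on $d$ in Sections~\ref{sec:currents} and~\ref{sec:cell}, and on $d$ and $s$ in Sections~\ref{sec:shape} and~\ref{sec:range}.
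\end{itemize}

\section{Currents and local times}\label{sec:currents}

Give every edge unit conductance. By symmetry, the unit current between the poles of $D_k$ equals $b^{-k}$ on every edge, and the effective resistance between them is $(s/b)^k\leq1$. Every vertex of $D_k$ lies on a geodesic between the poles. It follows that $D_k$ has diameter $s^k$. Distances within a cell agree with those in $G$.

\begin{lemma}[Currents in a cell]\label{lem:currents}
Let $k\geq1$, and let $i$ be the unit current in $D_k$ between two of its vertices. Then
\begin{equation}\label{eq:current-norms}
\sum_ei(e)^2\leq2sk\qquad\text{and}\qquad\sum_e|i(e)|\leq6s^k\, .
\end{equation}
For every set $F$ of edges and every $0\leq j\le k$,
\begin{equation}\label{eq:current-set}
\sum_{e\in F}|i(e)|\leq24s^j+b^{-j}|F|\, .
\end{equation}
\end{lemma}

\begin{proof}
The first sum is the effective resistance. Any vertex is joined to a given pole by a chain containing at most $s$ cells of each level below $k$, and each of these cells has resistance at most one. This gives the first bound.

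A self-avoiding path between the poles of $D_k$ has length $s^k$. A general self-avoiding path in $D_k$ meets at most three branches. It therefore consists of at most $3s$ pole-to-pole crossings of cells of level $k-1$, together with an initial and a final segment, each inside one such cell. By induction its length is at most $3s^k+12s^{k-1}\leq6s^k$. The flow $i$ is acyclic, so it is an average of self-avoiding paths that follow its direction. This gives the second bound.

If neither endpoint of the flow is interior to a given cell of level $j$, then on that cell $i$ is the pole-to-pole unit current times a number in $[-1,1]$. Hence $|i|\leq b^{-j}$ there. At most two cells of level $j$ remain. A self-avoiding path meets each of them in at most two segments, each of length at most $6s^j$, and \eqref{eq:current-set} follows.
\end{proof}

We construct the walks on all subgraphs of $G$ from the same randomness. Give each directed edge $(x,x')$ an independent rate-one Poisson process on $[0,\infty)$, called its \defn{clock}. Declare each point \defn{strong} independently with probability $1/\beta$. Let $\ell_t(x)$ be the time spent at $x$ up to time $t$. When $\ell_t(x)$ reaches a point of the clock of $(x,x')$, the walker jumps to $x'$ if the point is strong or if $\{x,x'\}$ has already been crossed. The jump chain is once-reinforced random walk. Using only the clocks of a connected subgraph $H$, and a starting vertex, defines \defn{the walk on $H$}.

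The construction has the following \defn{restriction property}. Suppose that a walk on a larger graph has so far always returned to $H$ at the vertex where it left $H$. Then deleting the time spent outside $H$ leaves the walk on $H$, started at the first vertex of $H$ that was visited. Walks on edge-disjoint subgraphs are independent.

We use three standard inequalities. If $M$ is a martingale started at zero whose jumps are bounded by a constant $a$, then
\begin{equation}\label{eq:burkholder}
\bigl\|\sup_t|M_t|\bigr\|_p\leq C\bigl(\|\langle M\rangle_\infty\|_{p/2}^{1/2}+a\bigr)\, ,
\end{equation}
where $\langle M\rangle$ is the predictable quadratic variation \citep{Burkholder1973,LLP1980}. If $\zeta_1,\ldots,\zeta_s$ are independent and identically distributed, then
\begin{equation}\label{eq:rosenthal}
\Bigl\|\max_{j\leq s}\Bigl|\sum_{i\leq j}(\zeta_i-\E\zeta_i)\Bigr|\Bigr\|_p\leq C\sqrt s\,\|\zeta_1-\E\zeta_1\|_p,
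\qquad
\Bigl\|\sum_{i\leq s}|\zeta_i|\Bigr\|_p\leq C\bigl(s\E|\zeta_1|+s^{1/p}\|\zeta_1\|_p\bigr)\, ,
\end{equation}
by Doob's inequality and \citet{Rosenthal1970}.

Consider the walk on a cell of level $k$ started at a vertex $y$. Put $U_k\coloneqq\beta s^{k+2}$, and call a time $t$ \defn{admissible} if $\ell_t(y)\leq U_k$. For an edge $e$, let $\xi_e$ be the time spent at its endpoints before it is first crossed; this variable is exponential with mean $\beta$. For a vertex $x$, let $i^x$ be the unit current from $y$ to $x$ in the cell, and set
\[
S^x_t\coloneqq\sum_{e\text{ crossed by time }t}i^x(\vec e)\, ,
\]
where $\vec e$ is $e$ oriented in the direction of its first crossing.

\begin{lemma}[Local times and first crossings]\label{lem:identity}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $k\geq1$. There is a random variable $N$ with $\|N\|_p\leq C\beta s^{0.6k}$ such that, at every admissible time and for every vertex $x$,
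\begin{equation}\label{eq:identity}
\bigl|\ell_t(y)-\ell_t(x)-(\beta-1)S^x_t\bigr|+\max_e\xi_e\leq N\, .
\end{equation}
\item Let $k\geq0$, and let $y$ and $x$ be the two poles. There are random variables $Y$ and $\nu$, with $\|\nu\|_p\leq C\beta s^{(k-1)/2}$, such that
\begin{equation}\label{eq:saturated}
|\ell_t(y)-\ell_t(x)-Y|\leq\nu
\end{equation}
at every admissible time by which all edges of the cell have been crossed. If $k\geq1$, then $\nu\leq N$ and $|Y-(\beta-1)S^x_\infty|\leq N$. If $k=0$, then $Y=\xi_e-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$, and write $i=i^x$, $S=S^x$ and $\rho=\sum_ei(e)^2$. Let $g$ be the potential with $g(y)=0$ and $g(z')-g(z)=i(z,z')$, so that $0\leq g\leq\rho$. Let $S'_t$ be the sum of $i$ over all jumps up to time $t$ that are not first crossings. Then $g(X_t)=S_t+S'_t$.

Let $M$ and $W$ be the martingales obtained by compensating $S'$ and $\beta S$. When the walker is at $z$, the compensator of $S'$ grows at rate $\sum i(z,z')$, summed over the crossed edges at $z$. The compensator of $\beta S$ grows at the rate given by the same sum over the uncrossed edges. The total rate is $\one_{\{z=y\}}-\one_{\{z=x\}}$, so
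\begin{equation}\label{eq:dynkin}
\ell_t(y)-\ell_t(x)=(\beta-1)S_t+g(X_t)-M_t-W_t\, .
\end{equation}

Let $\tau$ be the last admissible time, which is a stopping time, and let $Q\coloneqq\max_z\|\ell_\tau(z)\|_p$. Since the cell is finite, $Q<\infty$. The jumps of $M$ and $W$ are at most $\sqrt\rho$ and $\beta\sqrt\rho$, respectively, and
\[
\langle M\rangle_\tau\leq\sum_{e=\{z,z'\}}i(e)^2\bigl(\ell_\tau(z)+\ell_\tau(z')\bigr),
\qquad
\langle W\rangle_\infty=\beta\sum_ei(e)^2\xi_e\, .
\]
Minkowski's inequality and \eqref{eq:burkholder} give
\[
\bigl\|\sup_{t\leq\tau}|M_t|\bigr\|_p\leq C\sqrt\rho\,(\sqrt Q+1),
\qquad
\bigl\|\sup_t|W_t|\bigr\|_p\leq C\beta\sqrt\rho\, .
\]
Insert these bounds and \eqref{eq:current-norms} in \eqref{eq:dynkin}, and maximize over $x$. This gives $Q\leq CU_k+C\sqrt{U_kQ}$, so $Q\leq CU_k$. Since $\beta\geq s^3$, we have $\sqrt{U_k}\leq\beta s^{(k-1)/2}$.

For (i), let $N$ be $\max_e\xi_e$ plus the maximum over $x$ of $\rho+\sup_{t\leq\tau}|M_t|+\sup_t|W_t|$. As $\rho\leq2sk$, each of these terms has norm at most $C\beta\sqrt k\,s^{k/2}$. Hence $\|N\|_p\leq C\beta\sqrt k\,s^{0.51k}\leq C\beta s^{0.6k}$.

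For (ii), we have $\rho\leq1$. Let $Y\coloneqq(\beta-1)S_\infty-W_\infty$ and $\nu\coloneqq\rho+\sup_{t\leq\tau}|M_t|$. The processes $S$ and $W$ are constant once all edges have been crossed, so \eqref{eq:dynkin} gives \eqref{eq:saturated}. For a single edge, $S_\infty=1$ and $W_\infty=\beta-\xi_e$.
\end{proof}

If an edge $e$ at $x$ is still uncrossed, then $\ell_t(x)\leq\xi_e$. Thus \eqref{eq:identity} and \eqref{eq:current-norms} show that, for $k\geq1$ and admissible $t$,
\begin{equation}\label{eq:all-crossed}
\ell_t(y)>6\beta s^k+N\quad\Longrightarrow\quad\text{all edges of the cell have been crossed by time }t\, .
\end{equation}

\section{The walk on one cell}\label{sec:cell}

Consider the walk on a cell of level $k\geq1$, started at a pole. At a given time, let $u$ and $v$ be the local times at the starting pole and at the far pole. Let $H$ be the largest height visited, and let $V$ be $b^{-k}$ times the number of crossed edges. Both $H$ and $V$ lie in $[0,s^k]$.

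Fix $m\in[\beta/2,2\beta]$ and put $\Lambda\coloneqq ms^k$. The \defn{error} $\cE=\cE_k(m)$ is the least number such that $|Y-\Lambda|\leq\cE$ and, at every admissible time,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $mH\leq u+\cE$;
\item $mV\geq\min(u,\Lambda)-\cE$;
\item $|v-(u-\Lambda)_+|\leq\cE$;
\item if $u>6\beta s^k+\cE$, then all edges have been crossed.
\end{enumerate}
Directly from the definition,
\begin{equation}\label{eq:recenter}
|\cE_k(m)-\cE_k(m')|\leq|m-m'|s^k\, .
\end{equation}

Next consider the walk on a branch, that is, on a chain of $s$ cells of level $k\geq0$, started at one end. Let $u$ be the local time at that end, $H$ the largest height visited, and $V$ the number of crossed edges times $b^{-k}$. The \defn{branch error} $\cF$ is the least nonnegative number such that
\begin{equation}\label{eq:branch}
mH\leq u+\cF\quad\text{and}\quad mV\geq u-\cF\qquad\text{whenever }u\leq s\Lambda\, .
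\end{equation}
Note that $\cF\leq s\Lambda$. By the restriction property, the walk on the branch induces on its $i$th cell the walk on that cell started from the near pole. Let $Y_i,\nu_i,\cE_i$ be the corresponding variables. They are independent and identically distributed as $i$ varies. Put
\[
\Sigma\coloneqq\max_{j\leq s}\Bigl|\sum_{i\leq j}(Y_i-\Lambda)\Bigr|+\sum_{i\leq s}\nu_i,
\qquad
\cE^*\coloneqq\max_{i\leq s}\cE_i,
\qquad
Z\coloneqq\sum_{i\leq s}\cE_i\one_{\{\cE_i>\Lambda/4\}}\, .
\]

\begin{lemma}[Cells in series]\label{lem:chain}
If $k\geq1$, then $\cF\leq C(\Sigma+\cE^*+Z)$. If $k=0$, then $\cF\leq\Sigma+\max_e\xi_e$.
\end{lemma}

\begin{proof}
Fix a time, and let $u_0,\ldots,u_s$ be the local times at the successive poles, with $u_0\leq s\Lambda$.

Suppose first that $k=0$. We may assume $\Sigma\leq s\Lambda$. Let $j=H=V$ be the number of crossed edges. Since $Y_i\geq-1$, successive applications of \eqref{eq:saturated} show that $u_i\leq2s\Lambda+s\leq U_0$ for $i\leq j$, and that $|u_0-u_j-j\Lambda|\leq\Sigma$. If $j<s$, then $u_j\leq\max_e\xi_e$. This proves \eqref{eq:branch} with the stated bound.

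Now let $k\geq1$. We may assume $Z\leq s\Lambda$. Call cell $i$ \emph{good} if $\cE_i\leq\Lambda/4$ and \emph{bad} otherwise. By (c), $u_i\leq\max(u_{i-1},\Lambda)$ for a good cell and $u_i\leq u_{i-1}+\cE_i$ for a bad cell. By induction, $u_i\leq s\Lambda+Z\leq U_k$ for all $i$, so every cell is at an admissible time.

Let $q$ be the least index with $u_q\leq13\Lambda$, and let $q=s$ if there is none. Consider a cell $i\leq q$. If it is good, then all its edges have been crossed by (d), and \eqref{eq:saturated} applies. If it is bad, then (b) and (c) give $mV_i\geq\Lambda-\cE_i$ and $|u_{i-1}-u_i-Y_i|\leq2\cE_i$. Summing over $i\leq q$,
\begin{equation}\label{eq:behind}
|u_0-u_q-q\Lambda|\leq\Sigma+2Z
\qquad\text{and}\qquad
m\sum_{i\leq q}V_i\geq q\Lambda-Z\, .
\end{equation}

We first bound $V$. If $q=s$, the second inequality suffices. Otherwise $u_q\leq13\Lambda$, and (c) gives $u_{q+j}\geq(u_q-j\Lambda)_+-j\cE^*$. By (b), the next $\min(13,s-q)$ cells contribute at least $\min(u_q,(s-q)\Lambda)-C\cE^*$ to $mV$. Together with \eqref{eq:behind}, this gives $mV\geq u_0-C(\Sigma+\cE^*+Z)$.

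To bound $H$, let $j$ be the last cell whose near pole has been visited. If $j\leq q$, then $mH\leq q\Lambda\leq u_0+\Sigma+2Z$. Suppose that $j>q$. For $q<i<j$, the far pole of cell $i$ has been visited, so (a) and (c) give
\begin{equation}\label{eq:crossed-cell}
u_i\leq u_{i-1}-\Lambda+2\cE_i\, .
\end{equation}
Each good cell in this range lowers the local time by at least $\Lambda/2$, and the bad cells together raise it by at most $2Z$. Hence there are at most $26+4Z/\Lambda$ good cells in the range, and their errors sum to at most $26\cE^*+Z$. Applying (a) to cell $j$, and then \eqref{eq:crossed-cell} and \eqref{eq:behind}, we obtain
\[
mH\leq(j-1)\Lambda+u_{j-1}+\cE_j\leq q\Lambda+u_q+C(\cE^*+Z)\leq u_0+C(\Sigma+\cE^*+Z)\, .\qedhere
\]
\end{proof}

\begin{lemma}[Branches in parallel]\label{lem:cell}
Let $k\geq0$, and consider the walk on a cell of level $k+1$ started at a pole. Let $\cF^*$ be the largest error of its $b$ branches, each started from that pole. Then $\cE_{k+1}(m)\leq5\cF^*+2N$.
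\end{lemma}

\begin{proof}
Put $\Lambda'\coloneqq ms^{k+1}$, and let $t^*$ be the first time at which $u=\Lambda'-\cF^*$. By \eqref{eq:branch}, the walk on a branch does not reach the far pole while $u<\Lambda'-\cF^*$. Hence, up to time $t^*$, the walk on the cell restricts on each branch to the walk on that branch, and $v=0$. Taking the maximum of the heights and the average of the volumes over the branches gives (a), (b) and (c) up to time $t^*$, with error $\cF^*$. In particular,
\begin{equation}\label{eq:remaining}
m(s^{k+1}-V)\leq2\cF^*\qquad\text{at time }t^*\, .
\end{equation}

After time $t^*$ we have $mH\leq\Lambda'\leq u+\cF^*$, and \eqref{eq:remaining} persists. This gives (a) and (b). The pole-to-pole current is $b^{-k-1}$ on every edge. So, by \eqref{eq:remaining}, the corresponding sum $(\beta-1)S_t$ changes after time $t^*$ by at most $2\beta\cF^*/m\leq4\cF^*$. Lemma~\ref{lem:identity} holds pathwise, so it applies at the random time $t^*$. It shows that $Y$, and $u-v$ at every later admissible time, are within $4\cF^*+2N$ of $\Lambda'-\cF^*$. Since $v\geq0$, this gives (c) as well as the bound on $|Y-\Lambda'|$. Finally, (d) follows from \eqref{eq:all-crossed}.
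\end{proof}

\begin{proposition}[Passage time of a cell]\label{prop:renormalization}
There is a deterministic $\mu\in[\beta/2,2\beta]$ such that
\[
\|\cE_k(\mu)\|_p\leq2\beta s^{3k/4}\qquad\text{for every }k\geq1\, .
\]
\end{proposition}

\begin{proof}
Let $\mu_k\coloneqq s^{-k}\E Y$ for a cell of level $k$, so that $\mu_0=\beta-1$. We prove by induction that, for $k\geq1$,
\begin{equation}\label{eq:induction}
\|\cE_k(\mu_k)\|_p\leq\beta s^{3k/4}
\qquad\text{and}\qquad
|\mu_k-\mu_{k-1}|\leq\tfrac12\beta s^{-k/4}\, .
\end{equation}
For large $s$, the second inequality keeps every $\mu_k$ in $[\beta/2,2\beta]$.

Let $k\geq0$, assume \eqref{eq:induction} up to level $k$, and take $m=\mu_k$. The variables $Y_i-\Lambda$ are centered, with norm at most $C\beta s^{3k/4}$. By \eqref{eq:rosenthal} and Lemma~\ref{lem:identity}(ii),
\[
\|\Sigma\|_p\leq C\beta s^{1/2+3k/4}+C\beta s^{(k+1)/2}\leq C\beta s^{1/2+3k/4}\, .
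\]
If $k=0$, then $\|\max_e\xi_e\|_p\leq C\beta s^{1/p}$. If $k\geq1$, then $\|\cE^*\|_p\leq\beta s^{1/p+3k/4}$, and
\[
\E\bigl[\cE_1\one_{\{\cE_1>\Lambda/4\}}\bigr]\leq\|\cE_1\|_p^p\,(4/\Lambda)^{p-1}\leq\beta s^{3k/4}(8s^{-k/4})^{p-1}\leq\beta s^{3k/4-1}\, ,
\]
where $\cE_1$ is the error of the first cell of the branch. So \eqref{eq:rosenthal} gives $\|Z\|_p\leq C\beta s^{1/p+3k/4}$. In both cases, Lemma~\ref{lem:chain} gives $\|\cF\|_p\leq C\beta s^{1/2+3k/4}$.

The maximum over the $b$ branches costs a factor $b^{1/p}\leq s^{0.01}$. By Lemmas~\ref{lem:cell} and~\ref{lem:identity},
\[
\|\cE_{k+1}(\mu_k)\|_p\leq C\beta\bigl(s^{0.51+3k/4}+s^{0.6(k+1)}\bigr)\leq\tfrac12\beta s^{3(k+1)/4}\, ,
\]
since $C$ depends only on $d$ and $s$ is large. This error bounds $|Y-\mu_ks^{k+1}|$ at level $k+1$, so taking expectations gives the second inequality in \eqref{eq:induction}. The first then follows from \eqref{eq:recenter}.

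Thus $\mu_k$ converges to a limit $\mu$, with $|\mu-\mu_k|\leq\beta s^{-k/4}$. One more use of \eqref{eq:recenter} completes the proof.
\end{proof}

\section{The limit shape}\label{sec:shape}

From now on $m=\mu$. The \defn{sources} of a cell are its two poles, together with $o$ if the cell is one of the $D_k$. A cell of level $k\geq1$ is \defn{regular} if $N\leq\beta s^{7k/8}$ for the walk from each source, and $\cE\leq\beta s^{7k/8}$ for the walk from each pole. By Markov's inequality, Lemma~\ref{lem:identity} and Proposition~\ref{prop:renormalization}, a cell of level $k$ fails to be regular with probability at most $Cs^{-pk/8}\leq Cs^{-12dk}$.

The walk on a cell from a source $y$ is \defn{$P$-accurate} if, at every admissible time,
\begin{align}
\ell(y)-\ell(x)&\leq\mu\dist(y,x)+P&&\text{for every vertex }x\text{ of the cell},\label{eq:upper}\\
\ell(y)-\ell(x)&\geq\mu\dist(y,x)-P&&\text{for every visited vertex }x.\label{eq:lower}
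\end{align}
By \eqref{eq:identity} and \eqref{eq:current-norms}, the walk on a regular cell of level $k$ is $9\beta s^k$-accurate from each source. When $y$ and $x$ are the two poles, (a) and (c) give both inequalities with the smaller error $2\beta s^{7k/8}$.

\begin{lemma}[Accuracy at the next level]\label{lem:accuracy}
There is $k_0$, depending only on $d$ and $s$, such that the following holds for $k\geq k_0$. Suppose that a cell of level $k+1$ and all its subcells of level $k$ are regular. Suppose also that the walks on these subcells are $P$-accurate from all their sources, where $P\leq9\beta s^k$. Then the walk on the cell is $(2P+C\beta s^{(1-\delta)k})$-accurate from each of its sources.
\end{lemma}

\begin{proof}
Let $y$ be the source, let $A$ and $A'$ be the poles, and put $\Lambda'\coloneqq\mu s^{k+1}$. We have $\dist(y,A)+\dist(y,A')=s^{k+1}$. If $y=o$, call the branch containing $o$ \emph{inner}. Call all other branches \emph{outer}. By Lemma~\ref{lem:chain}, every branch has error at most $\eta\coloneqq C\beta s^{7k/8}$ from either end. Let $t^*$ be the first time at which
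\[
\ell(A)+\ell(A')=\Lambda'-3\eta\, .
\]

\emph{Up to time $t^*$.} Take an outer branch. Run the walks on it from $A$ and from $A'$ until their local times at their starting points are $\ell(A)$ and $\ell(A')$. By \eqref{eq:branch}, the heights they reach from their own ends sum to less than $s^{k+1}$. They therefore visit disjoint sets of vertices and read disjoint sets of clocks. By induction on the number of jumps, the excursions of our walk into this branch from $A$ and from $A'$ are those of these two walks. In particular, each such excursion ends at the pole where it began. The restriction property then applies to the inner branch and to its subcells.

Consider first the times $t\leq t^*$ at which $\ell(y)\leq2\Lambda'$. A route from $y$ to a vertex $x$ passes through the subcell containing $o$ if $y=o$, then crosses at most $2s$ subcells from pole to pole, and ends in a last subcell. Along the route, \eqref{eq:lower} and (c) show inductively that the local time at each successive source is at most $2\Lambda'+P+2s\beta s^{7k/8}\leq U_k$. So the walks on these subcells are at admissible times, and we may add \eqref{eq:upper} and \eqref{eq:lower} along the route. The total error is at most
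\[
P_1\coloneqq2P+4s\beta s^{7k/8}\, .
\]
A vertex of an outer branch can be reached by a route through $A$ or through $A'$. For \eqref{eq:upper}, use the shorter route; the local time of the corresponding branch walk at $x$ is at most $\ell(x)$. For \eqref{eq:lower}, use the route along which $x$ was visited, whose length is at least $\dist(y,x)$. Thus \eqref{eq:upper} and \eqref{eq:lower} hold on the whole cell with error $P_1$.

Adding \eqref{eq:upper} for $x=A$ and $x=A'$ gives $\ell(y)\leq\Lambda'+P_1<2\Lambda'$. By continuity, the assumption $\ell(y)\leq2\Lambda'$ therefore holds at all times up to $t^*$.

\emph{At time $t^*$.} We claim that
\begin{equation}\label{eq:source-large}
\ell(y)\geq\Lambda'-3\eta-P_1\, .
\end{equation}
If both poles have been visited, add \eqref{eq:lower} for the two of them. Otherwise apply \eqref{eq:lower} to the one that has been visited. Since the cell has diameter $s^{k+1}$, the bound \eqref{eq:source-large} extends \eqref{eq:lower} to unvisited vertices. Hence
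\begin{equation}\label{eq:two-sided}
|\ell(y)-\ell(x)-\mu\dist(y,x)|\leq P_1+3\eta\qquad\text{for every }x\, .
\end{equation}

Let $F$ be the set of edges not yet crossed. Every vertex of the inner branch is within distance $\frac35s^{k+1}$ of $o$. By \eqref{eq:upper} and \eqref{eq:source-large}, its local time is at least $\Lambda'/4$, because $s$ and $k_0$ are large. This exceeds $N\geq\max_e\xi_e$, so $F$ contains no edge of the inner branch. In an outer branch, the two walks have crossed disjoint sets of edges. By \eqref{eq:branch}, they leave at most $5\eta b^k/\mu$ edges uncrossed. Thus $|F|\leq Cb^ks^{7k/8}$.

\emph{After time $t^*$.} Apply \eqref{eq:identity} and \eqref{eq:current-set} with $j\coloneqq k-\lfloor\delta k\rfloor$. At every later admissible time, $\ell(y)-\ell(x)$ differs from its value at $t^*$ by at most
\[
\beta\sum_{e\in F}|i^x(e)|+2N\leq C\beta\bigl(s^j+s^{(d-1)(k-j)+7k/8}\bigr)+2N\leq C\beta s^{(1-\delta)k}\, .
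\]
Here we used $(d-1)\delta+7/8=1-\delta$. Together with \eqref{eq:two-sided}, this proves the lemma.
\end{proof}

The poles of $D_k$ are at distance at least $s^k/4$ from $o$, while $D_k\subseteq B_{s^k}$. For $k\geq1$, the graph $D_k$ has between $s^{dk}/2$ and $2s^{dk}$ vertices. Write $\Phi(r)\coloneqq\mu\sum_x\deg(x)(r-|x|)_+$, so that $\Phi(r_n)=n$ by \eqref{eq:radius}. It follows that, for $r\geq1$,
\begin{equation}\label{eq:volume}
C^{-1}r^d\leq|B_r|\leq Cr^d
\qquad\text{and}\qquad
C^{-1}\beta r^{d+1}\leq\Phi(r)\leq C\beta r^{d+1}\, .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $K$ be large in terms of $d$ and $s$. Let $\mathcal G_K$ be the event that
\begin{itemize}
\item every cell in $D_K$ of level at least $K/2$ is regular; and
\item every clock in $D_K$ has at most $\beta s^{7K/8}$ points before its first strong point, and its number of points in $[0,u]$ is within $\beta s^{7K/8}$ of $u$ for all $u\leq U_K$.
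\end{itemize}
The first condition involves at most $2s^{dK/2}$ cells. The second involves $2s^{dK}$ clocks, and for each clock the two quantities to be bounded have norm at most $C\beta s^{K/2}$. Hence
\begin{equation}\label{eq:good-event}
\P(\mathcal G_K^c)\leq Cs^{-5dK}\, .
\end{equation}

Work on $\mathcal G_K$. Start from the accuracy $9\beta s^k$ at level $k=\lceil K/2\rceil$, and iterate Lemma~\ref{lem:accuracy}; its hypothesis $P\leq9\beta s^k$ is preserved. We find that the walk on $D_K$ from $o$ is $C\beta s^{(1-\delta)K}$-accurate. Put $r\coloneqq\ell_t(o)/\mu$. While $r\leq s^{K-1}$, the bound \eqref{eq:lower} shows that this walk has not visited a pole of $D_K$. Until then it coincides with the walk on $G$.

Suppose that $r\leq s^{K-1}$ and that $n$ jumps have occurred. The departures from $x$ are the points of its clocks in $[0,\ell_t(x)]$, except for some that precede the first strong point of their clock. Therefore $|L_n(x)/\deg(x)-\ell_t(x)|\leq2\beta s^{7K/8}$. With $h\coloneqq Cs^{(1-\delta)K}$, accuracy now gives $B_{r-h}\subseteq R_n\subseteq B_{r+h}$ and
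\[
\mu(r-h-|x|)_+\leq\frac{L_n(x)}{\deg(x)}\leq\mu(r+h-|x|)_+\qquad\text{for every }x\in G\, .
\]
Multiplying by $\deg(x)$ and summing gives $\Phi(r-h)\leq n\leq\Phi(r+h)$, so $|r-r_n|\leq h$.

In particular, every $n$ with $r_n\leq s^{K-2}$ is reached before $r=s^{K-1}$. Thus, on $\mathcal G_K$,
\begin{equation}\label{eq:contained}
R_n\subseteq D_K\qquad\text{whenever }r_n\leq s^{K-2}\, ,
\end{equation}
and \eqref{eq:shape} holds simultaneously for all $n$ with $s^{K-3}<r_n\leq s^{K-2}$. The probability bound follows from \eqref{eq:good-event}, after enlarging $C$ to cover bounded $r_n$. The Borel--Cantelli lemma, applied to the events $\mathcal G_K^c$, gives the almost sure statement. Since $r_n\to\infty$, it implies that $L_n(x)\to\infty$ for every $x$.
\end{proof}

\section{The expected range}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By \eqref{eq:volume}, $1+r_n$ is within a constant factor of $(n/\beta)^{1/(d+1)}$ for $n\geq\beta$. If $r_n$ exceeds a large constant, then Theorem~\ref{thm:shape} gives $B_{r_n/2}\subseteq R_n$ with probability at least $1/2$. Otherwise we use $|R_n|\geq1$. This proves the lower bound.

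For the upper bound, let $K$ be the least integer that is large enough for the preceding proof and satisfies $r_n\leq s^{K-2}$. By \eqref{eq:good-event} and \eqref{eq:contained},
\[
\E|R_n|\leq2s^{dK}+\sum_{k\geq K}2s^{d(k+1)}\,\P\{R_n\not\subseteq D_k\}\leq Cs^{dK}\leq C(n/\beta)^{\frac d{d+1}}\, .\qedhere
\]
\end{proof}

\section{Weak reinforcement}\label{sec:weak}

In this section $d\geq228$ and $1\leq\beta\leq2$. We describe the walk by \defn{attempts}. At each attempt, the walker selects an incident edge uniformly. It crosses the edge if that edge has been crossed before, and otherwise crosses it with probability $1/\beta$. Deleting the failed attempts gives once-reinforced random walk.

An \defn{excursion} into a cell begins with an attempt from a pole along an edge of the cell. It ends as soon as the walker is at a pole, which is immediately if that attempt fails. A \defn{fresh excursion} is one made in a cell with no crossed edges, starting with a uniformly chosen edge of the cell at the pole. For a fresh excursion into a cell of level $j$, let $\pi_j$ be the probability that it ends at the far pole. Let $a_j$ be the expected number of distinct edges it attempts.

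Fix $1\leq j<k$ and put $J\coloneqq s^{8k}$. Consider a walk in $D_k$ that starts at a pole of a cell of level $j$, and stop it when an excursion ends at a pole of $D_k$. It is a sequence of excursions into cells of level $j$, each cell being chosen uniformly among those at the current pole.

Give each pole of each such cell an independent stack of fresh excursions. Each excursion follows the next unused entry of its stack until it attempts an edge that was attempted before this excursion began. We call this a \defn{collision}, and we complete the excursion using additional randomness. This construction has the correct law. We assume that initially no edge has been attempted, except possibly in one cell of level $j$. That cell is regarded as having had a collision from the start.

\begin{lemma}[Collisions]\label{lem:collisions}
Let $\varepsilon\coloneqq2J^3a_j^2b^{-j}$, and consider the first $J$ excursions.
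\begin{enumerate}[label=\textup{(\roman*)}]
\item Among the cells that initially have no attempted edge, at least one has a collision with probability at most $\varepsilon$, and at least two have a collision with probability at most $\varepsilon^2$.
\item If $\pi_j\geq s^{-3j}$, then the probability that at most one cell has a collision and the walk has not stopped is at most $e^{-s^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry within layers, a fresh excursion attempts a given edge with probability at most $a_jb^{-j}$. Two independent fresh excursions thus share an edge with probability at most $a_j^2b^{-j}$. Call a cell \emph{faulty} if, among the $2J$ excursions formed by the first $J$ entries of its two stacks, some two share an edge. This has probability at most $2J^2a_j^2b^{-j}$. A cell as in (i) can have a collision only if it is faulty. At most $J$ cells are entered, and the stacks of a cell are independent of everything that happens before it is first entered. This proves (i).

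For (ii), measure heights in units of $s^j$, and let $w\coloneqq s^{k-j}$ be the height of $D_k$. A pole of a cell of level $j$ that is interior to $D_k$ has equally many such cells above and below it. For each excursion from such a pole, let $\zeta\in\{-1,0,1\}$ be the change of height prescribed by the chosen cell and its stack entry. These variables are independent, with $\P\{\zeta=1\}=\P\{\zeta=-1\}=\pi_j/2$; after the walk stops, continue the sequence independently. The true change of height equals $\zeta$ unless the excursion has a collision.

Divide the excursions after the first into blocks of $3s^{3k}$. At the start of a block, choose the vertical direction leading away from the first cell that had a collision. Choose upward if there is no such cell. Call the block \emph{successful} if its first $\zeta$ is a step in this direction and its partial sums then reach distance $w$ within the block, without returning to zero. After the first step, the partial sums reach $w$ before $0$ with probability $1/w$, and they reach one of the two in expected time at most $w/\pi_j$. Since $w^2/\pi_j\leq s^{3k}$, Markov's inequality shows that a block is successful with conditional probability at least $\pi_j/(4w)\geq s^{-3k}/4$.

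Suppose that at most one cell has a collision. During a successful block that does not contain the first collision, the height follows the variables $\zeta$, so the walk stops. Hence the event in (ii) allows at most one successful block. There are at least $s^{5k}/4$ blocks, so its probability is at most $e^{-s^k}$.
\end{proof}

\begin{proposition}[Fresh excursions]\label{prop:fresh}
For every $k\geq1$, we have $\pi_k\geq s^{-3k}$ and $a_k\leq s^{56k}$.
\end{proposition}

\begin{proof}
An excursion into $D_1$ stays on one path of length $s$, so $a_1\leq s$. On first reaching height $i$, it reaches height $i+1$ before returning to the pole with probability $i/(i+\beta)$. Hence
\[
\pi_1=\frac1\beta\prod_{i=1}^{s-1}\frac i{i+\beta}\geq\frac1{s(s+1)}\geq s^{-3}\, .
\]

Let $k\geq2$, and assume both bounds at all lower levels. Decompose a fresh excursion into $D_k$ into excursions of level $j<k$. Each of these stays in one branch of its cell, so $J$ of them attempt at most $x_j\coloneqq Js^{1+d(j-1)}$ edges. By Lemma~\ref{lem:collisions}, the whole excursion attempts more than $x_j$ edges with probability at most $e^{-s^k}+4J^6a_j^4b^{-2j}$. It never attempts more than $x_k$ edges. Since $d\geq228$, we have $s^{dj}a_j^4b^{-2j}\leq s^{-2j}$, and therefore
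\[
a_k\leq x_1+\sum_{j=1}^{k-1}x_{j+1}\bigl(e^{-s^k}+4J^6a_j^4b^{-2j}\bigr)\leq Js+1+8J^7/s\leq J^7=s^{56k}\, .
\]

Now take $j=k-1$. If every excursion followed its stack entry, the far pole would be reached with probability $\pi_{k-1}/s$. The true walk behaves in this way unless there is a collision among the first $J$ excursions, or it is still running after $J$ excursions without a collision. Here $\varepsilon\leq2s^{24k-115(k-1)}\leq2s^{-33k}$, so
\[
\pi_k\geq\pi_{k-1}/s-2s^{-33k}-e^{-s^k}\geq s^{-3k}\, .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transient}]
Let $\tau_k$ be the first time at which the walk visits a pole of $D_k$; it is almost surely finite. Let $k\geq2$, $j\coloneqq\lfloor k/2\rfloor$ and $J\coloneqq s^{8(k+1)}$. Decompose the walk between $\tau_j$ and $\tau_{k+1}$ into excursions of level $j$. At time $\tau_j$, edges have been attempted only in $D_j$. Apply Lemma~\ref{lem:collisions} in $D_{k+1}$, together with Proposition~\ref{prop:fresh}. Except on an event of probability at most
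\[
2s^{24(k+1)-115j}+e^{-s^{k+1}}\, ,
\]
there are at most $J$ excursions, and no cell other than $D_j$ has a collision.

Outside this event, from time $\tau_k$ until it next selects $D_j$ or stops, the walk agrees with the process that always follows the stack entries. That process selects an incident cell uniformly and crosses it with probability $\pi_j$. It starts at a pole of $D_k$, so its law is invariant under the automorphisms of $D_k$ that fix both poles. These carry $D_j$ to $b^{k-j}$ different cells. Hence it selects $D_j$ within $J$ steps with probability at most $Jb^{j-k}$.

All these probabilities are summable in $k$. By the Borel--Cantelli lemma, almost surely for all large $k$, the walk avoids the interior of $D_{\lfloor k/2\rfloor}$ between $\tau_k$ and $\tau_{k+1}$. Every vertex is interior to $D_j$ for all large $j$, so it is visited only finitely often.
\end{proof}

\section{Open questions}\label{sec:questions}

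The proof of Theorem~\ref{thm:shape} uses two features that $\Z^d$ lacks. Cells meet only at their poles, which makes the errors in Lemma~\ref{lem:chain} independent. Parallel branches have equal length, so all of them are almost fully explored when the first one is crossed. On $\Z^d$, by contrast, a growing trace keeps closing cycles along paths that already carry current.

\begin{problem}[The Euclidean lattice]
Can the accumulated effect of these cycles on the differences of local times be controlled on $\Z^d$, at a fixed large $\beta$ and for all times?
\end{problem}

\begin{problem}[Small scale factors]
Does Theorem~\ref{thm:shape} hold, with $\beta$ sufficiently large, for every $s\geq2$?
\end{problem}

A large scale factor is used to absorb the constants in Lemmas~\ref{lem:chain} and~\ref{lem:cell}. For small $s$ one would need a finer bound on the evolution after the first branch is crossed.

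\begin{problem}[The phase diagram]
Is there a single critical value of $\beta$ on $G$ for every $d\geq3$? When $d=2$, does the conclusion of Theorem~\ref{thm:shape} hold, for some $\mu>0$, for every $\beta>1$?
\end{problem}

\begin{thebibliography}{99}

\bibitem[Beffara(2011)]{Beffara2011}
V.~Beffara. \emph{M\'ecanique statistique et criticalit\'e en dimension deux}. Habilitation thesis, ENS Lyon, 2011.

\bibitem[Berker and Ostlund(1979)]{BerkerOstlund1979}
A.~N. Berker and S.~Ostlund. Renormalisation-group calculations of finite systems: order parameter and specific heat for epitaxial ordering. \emph{J. Phys. C}, 12, 1979.

\bibitem[Bou-Rabee and Peres(2026a)]{BouRabeePeres2026a}
A.~Bou-Rabee and Y.~Peres. Once-reinforced random walk on $\Z^d$ has range exponent at least $d/(d+1)$. arXiv:2610.00090, 2026.

\bibitem[Bou-Rabee and Peres(2026b)]{BouRabeePeres2026b}
A.~Bou-Rabee and Y.~Peres. Eulerian walkers on $\Z^2$ have range exponent $2/3$. arXiv:2608.23545, 2026.

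\bibitem[Bou-Rabee et~al.(2026)]{BNPS2026}
A.~Bou-Rabee, T.-M. Nguyen, Y.~Peres, and A.~Singh. Limit shapes for centrally excited walks. arXiv:2610.10162, 2026.

\bibitem[Burkholder(1973)]{Burkholder1973}
D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1, 1973.

\bibitem[Collevecchio et~al.(2020)]{CKS2020}
A.~Collevecchio, D.~Kious, and V.~Sidoravicius. The branching-ruin number and the critical parameter of once-reinforced random walk on trees. \emph{Comm. Pure Appl. Math.}, 73, 2020.

\bibitem[Collevecchio and Tarr\`es(2025)]{CollevecchioTarres2025}
A.~Collevecchio and P.~Tarr\`es. Once-reinforced and self-interacting random walks beyond exchangeability. arXiv:2509.04318, 2025.

\bibitem[Davis(1990)]{Davis1990}
B.~Davis. Reinforced random walk. \emph{Probab. Theory Related Fields}, 84, 1990.

\bibitem[Dembo et~al.(2021)]{DGHS2021}
A.~Dembo, P.~Groisman, R.~Huang, and V.~Sidoravicius. Averaging principle and shape theorem for a growth model with memory. \emph{Comm. Pure Appl. Math.}, 74, 2021.

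\bibitem[Derrida and Griffiths(1989)]{DerridaGriffiths1989}
B.~Derrida and R.~B. Griffiths. Directed polymers on disordered hierarchical lattices. \emph{Europhys. Lett.}, 8, 1989.

\bibitem[Elboim and Kozma(2026)]{ElboimKozma2026}
D.~Elboim and G.~Kozma. Once-reinforced random walk in high dimensions. arXiv:2601.17972, 2026.

\bibitem[Foster et~al.(2009)]{Foster2009}
J.~G. Foster, P.~Grassberger, and M.~Paczuski. Reinforced walks in two and three dimensions. \emph{New J. Phys.}, 11, 2009.

\bibitem[Kaufman and Griffiths(1981)]{KaufmanGriffiths1981}
M.~Kaufman and R.~B. Griffiths. Exactly soluble Ising models on hierarchical lattices. \emph{Phys. Rev. B}, 24, 1981.

\bibitem[Kious et~al.(2021)]{KSS2021}
D.~Kious, B.~Schapira, and A.~Singh. Once reinforced random walk on $\Z\times\Gamma$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57, 2021.

\bibitem[Kious and Sidoravicius(2018)]{KiousSidoravicius2018}
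D.~Kious and V.~Sidoravicius. Phase transition for the once-reinforced random walk on $\Z^d$-like trees. \emph{Ann. Probab.}, 46, 2018.

\bibitem[Kozma(2012)]{Kozma2012}
G.~Kozma. Reinforced random walk. arXiv:1208.0364, 2012.

\bibitem[Lacoin and Moreno(2010)]{LacoinMoreno2010}
H.~Lacoin and G.~Moreno. Directed polymers on hierarchical lattices with site disorder. \emph{Stochastic Process. Appl.}, 120, 2010.

\bibitem[Lenglart et~al.(1980)]{LLP1980}
E.~Lenglart, D.~L\'epingle, and M.~Pratelli. Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales. In \emph{S\'eminaire de Probabilit\'es XIV}, Lecture Notes in Math.\ 784, Springer, 1980.

\bibitem[Ordemann et~al.(2000)]{Ordemann2000}
A.~Ordemann, G.~Berkolaiko, S.~Havlin, and A.~Bunde. Swelling-collapse transition of self-attracting walks. \emph{Phys. Rev. E}, 61, 2000.

\bibitem[Rosenthal(1970)]{Rosenthal1970}
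H.~P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.}, 8, 1970.

\end{thebibliography}

\end{document}
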